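\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Weak approximation on twists of the Burkhardt quartic threefold}
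\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11G30, 14G12, 14K10}
\keywords{Genus 2 curves, Level structure, Burkhardt quartic, Weak approximation}

\begin{abstract}
Genus $2$ curves over a number field $k$ with prescribed $3$-torsion are parametrized by a twist of the Burkhardt quartic, which is usually not rational over $k$. We show that its rational points approximate all local points outside at most $205$ residue discs per prime, simultaneously at any finite set of large unramified primes. Hence any compatible collection of genus $2$ curves over the residue fields lifts to a single curve over $k$ with the prescribed $3$-torsion, and the closure of the rational points has positive Tamagawa measure. The proof inverts Segre's construction with asymptotic lines.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $B\subset\PP^4$ be the \emph{Burkhardt quartic},
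\[B\colon f:=y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4=0,\]
and let $B^\circ$ be the complement in $B$ of its Hessian $\He(B)$. A \emph{level-$3$ structure} over a number field $k$ is a Galois module $\Sigma$, isomorphic to $(\ZZ/3)^4$ as a group, with a perfect equivariant alternating pairing to $\mu_3$. It amounts to a representation in $\GSp_4(\FF_3)$ with cyclotomic multiplier. Each $\Sigma$ determines a twist $B_\Sigma\subset\PP^4_k$ of $B$. The open part $B_\Sigma^\circ$ parametrizes genus $2$ curves $C$ with a symplectic isomorphism $\Sigma\simeq\Jac(C)[3]$. The following is known about these threefolds.
\begin{enumerate}
\item For $\Sigma=(\ZZ/3)^2\times\mu_3^2$ one gets $B$ itself, which Bruin and Nasserden \cite{BN} proved to be rational over $\QQ$. They asked which twists are rational.
\item If $k=\QQ$ and the representation is surjective, then $B_\Sigma$ is not rational. This is due to Calegari and Chidambaram \cite{CC}.
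\item The degree $6$ cover of $B_\Sigma^\circ$ that marks a Weierstrass point is always rational, by Boxer, Calegari, Gee and Pilloni \cite[Lemma~10.2.4]{BCGP}. Explicit formulas are given in \cite{CCR}, and more general twists are studied in \cite{BF}.
\end{enumerate}

A main reason for wanting a moduli space to be rational is weak approximation: one can then prescribe a curve locally at finitely many places while keeping its torsion fixed globally. The cover in (3) is used in this way in \cite[\S9]{BCGP2}. However, it only produces curves with a rational Weierstrass point. These form a thin set. Modulo a large prime they miss about $265/720$ of the points, this being the proportion of derangements in $S_6$. Arbitrary local curves can be approximated by Moret-Bailly's theorem \cite{MB}, but only after enlarging $k$.

Colliot-Th\'el\`ene has conjectured that every smooth unirational variety over $k$ satisfies weak approximation outside a finite set of places (see \cite[\S3.5]{Serre}). By (3) the conjecture applies to $B_\Sigma^\circ$. We prove it for every $k$ and every $\Sigma$, with an explicit finite set of places, except on at most $205$ residue discs at each remaining place. We do not obtain the conjecture on those discs. They contain no curve with good reduction, so the lifting problem for curves over large residue fields is solved completely.

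Our new rational points come from lines that meet the quartic with multiplicity $3$ at a known point, a construction that goes back to Segre \cite{Segre}. The strategy of iterating a tangent construction, and solving for a preimage with the Weil bounds, is that of Swinnerton-Dyer for cubic surfaces \cite{SD} and of Demeio, Streeter and Winter for del Pezzo surfaces of degree $2$ \cite{DSW}. Two obstacles arise on a quartic threefold. The relevant lines through a point form a conic, which need not have rational points. For $B_\Sigma$ this is settled by the moduli interpretation of the conic \cite{Coble,BN,BF}. In addition, one has to control \emph{every} fiber of the construction and not just the general one. That is the main work of this paper.

The results are stated in Section~\ref{S:results}. Sections~\ref{S:basic}--\ref{S:boundary} contain the geometry, and Section~\ref{S:approx} the arithmetic.

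\section{Statement of results}\label{S:results}

We fix a number field $k$ and a level-$3$ structure $\Sigma$ over $k$. For a finite place $v$ we write $\sO_v$ for the ring of integers of $k_v$ and $\FF_v$ for its residue field.

\begin{dfn}
A place $v$ is \emph{good} if it is finite, $v\nmid30$, the module $\Sigma$ is unramified at $v$, and $\#\FF_v\geq3\cdot10^6$.
\end{dfn}

All but finitely many places are good. At a good place $B_\Sigma$ has a natural model in $\PP^4_{\sO_v}$, whose special fiber is a twist of $B$ over $\FF_v$. Geometrically, $B\setminus B^\circ$ is a union of $40$ planes, the \emph{$j$-planes}. We call a point \emph{exceptional} if it lies on three or more of them. There are $205$ such points: the $45$ nodes and $160$ smooth points. For a good place $v$ we put
\[\Omega_v=\{\alpha\in B_\Sigma(k_v):\text{the reduction of $\alpha$ is not exceptional}\}.\]
For any other place, we let $\Omega_v\subset B_\Sigma^\circ(k_v)$ be the set of curves that have a $k_v$-rational Weierstrass point. This is a non-empty open set.

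\begin{theorem}\label{T:main}
The closure of $B_\Sigma^\circ(k)$ in $\prod_vB_\Sigma(k_v)$ contains $\prod_v\Omega_v$.
\end{theorem}

It follows that, at good places, fixing the $3$-torsion globally imposes only the obvious condition on the reductions of a curve.

\begin{cor}\label{C:lift}
Let $S$ be a finite set of good places. For each $v\in S$, let $C_v$ be a smooth genus $2$ curve over $\FF_v$ such that $\Jac(C_v)[3]$ and $\Sigma$ are symplectically isomorphic as Frobenius modules. Then there is a genus $2$ curve $C$ over $k$ with $\Jac(C)[3]\simeq\Sigma$ that has good reduction, isomorphic to $C_v$, at every $v\in S$.
\end{cor}

The curves with a rational Weierstrass point have an adelic closure of measure zero, because they form a thin set \cite[\S3.6]{Serre}. The full set of rational points is much larger.

\begin{cor}\label{C:measure}
The closure of $B_\Sigma^\circ(k)$ in $\prod_vB_\Sigma(k_v)$ has positive Tamagawa measure.
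\end{cor}

At many places nothing is excluded at all.

\begin{cor}\label{C:five}
Let $T$ be the set of good places at which Frobenius acts on $\Sigma$ with order divisible by $5$. Then $B_\Sigma^\circ(k)$ is dense in $\prod_{v\in T}B_\Sigma(k_v)$.
\end{cor}

The set $T$ has positive density whenever the Galois image contains $\Sp_4(\FF_3)$.

We now describe the construction. A line $\ell$ through a point $b$ of a quartic is \emph{asymptotic} at $b$ if the equation of the quartic vanishes on $\ell$ to order at least $3$ at $b$. It is a \emph{hyperflex line} at $b$ if the order is at least $4$. We write
\[W\subset X\longrightarrow B^\circ\]
for the schemes of pairs $(b,\ell)$ with $b\in B^\circ$ and $\ell$ a hyperflex line, respectively an asymptotic line, at $b$. The scheme $W$ is the cover that marks a Weierstrass point. Taking the fourth point of intersection gives a map
\[\tau\colon X\to B,\qquad \ell\cdot B=3b+\tau(b,\ell).\]
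To invert it we put, for $\alpha\in B$,
\[\Gamma_\alpha=\{b\in B\setminus\{\alpha\}:\text{the line $b\alpha$ is asymptotic at $b$}\},\qquad\Gamma_\alpha^\circ=\Gamma_\alpha\cap B^\circ.\]
In Section~\ref{S:genus40} we show that these curves do not degenerate anywhere on $B^\circ$.

\begin{prop}\label{P:curve}
Let $\alpha$ be any point of $B^\circ$ over an algebraically closed field of characteristic different from $2,3,5$.
\begin{enumerate}
\item $\Gamma_\alpha^\circ$ is the complement of $246$ points in a smooth connected projective curve of genus $40$.
\item $\Gamma_\alpha^\circ\times_{B^\circ}W$ is the complement of at most $1476$ points in a smooth connected projective curve of genus at most $835$.
\end{enumerate}
\end{prop}

In Section~\ref{S:boundary} we study what happens as $\alpha$ approaches one or two $j$-planes. Together, these results show that two steps of the construction suffice locally.

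\begin{prop}\label{P:local}
Let $v$ be a place of $k$ and let $\alpha\in\Omega_v\cap B_\Sigma^\circ(k_v)$. Then there are points $(b_1,\ell_1),(b_2,\ell_2)\in X_\Sigma(k_v)$ such that $b_1$ lifts to $W_\Sigma(k_v)$ and
\[\tau(b_1,\ell_1)=b_2,\qquad\tau(b_2,\ell_2)=\alpha.\]
\end{prop}

Such two-step chains, together with the lift of $b_1$, form a $k$-rational fivefold, and Theorem~\ref{T:main} follows. Remark~\ref{R:nodes} explains why taking more steps cannot in general lead into the remaining discs.

\begin{question}
Can the local points that reduce to exceptional points be approximated as well?
\end{question}

\section{Planes and lines on the Burkhardt quartic}\label{S:basic}

In Sections~\ref{S:basic}--\ref{S:boundary} all rings are $\ZZ[1/30]$-algebras, and points are geometric unless stated otherwise. We write $\zeta$ for a primitive cube root of unity.

\subsection{The $j$-planes}
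We use the following classical facts, for which see \cite[\S\S3--4]{BN} and \cite{Hunt}. The group $\PSp_4(\FF_3)$ acts linearly over $\ZZ[1/3,\zeta]$ and preserves $f$. The singularities of $B$ are $45$ nodes, each lying on eight $j$-planes. There are $40$ hyperplanes, the \emph{Steiner primes}, that cut out four $j$-planes each. The group is transitive on the $j$-planes and on the Steiner primes. Two $j$-planes meet in a line if they share a Steiner prime, and only in a node otherwise.

Let $J_i=\{y_0=y_i=0\}$. On $J_1$ we use the coordinates $x=(y_2,y_3,y_4)$ and the forms
\[\Phi=y_2^3+y_3^3+y_4^3,\qquad\Psi=y_2y_3y_4.\]
The nodes on $J_1$ are the nine base points of the Hesse pencil $\langle\Phi,\Psi\rangle$, which are the flexes of each of its smooth members. The four Steiner primes through $J_1$ are given by $y_0(y_0^3+y_1^3)=0$. The twelve other planes in them meet $J_1$ in the sides of the four triangles
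\begin{equation}\label{E:triangles}
\Psi=0,\qquad\Phi+3\mu\Psi=0\quad(\mu^3=-1).
\end{equation}
Hence the smooth exceptional points on $J_1$ are the twelve vertices of these triangles. Each lies on exactly three $j$-planes, so $B$ has $40\cdot12/3=160$ of them.

\subsection{Polars}
Let $F$ be the symmetric $4$-linear form with $F(y,y,y,y)=f(y)$. We give $\Gamma_\alpha$ the scheme structure defined on $\PP^4\setminus\{\alpha\}$ by
\begin{equation}\label{E:Gamma}
F(b,b,b,b)=F(b,b,b,\alpha)=F(b,b,\alpha,\alpha)=0.
\end{equation}
The cubic curve and the projection in the next lemma are those of \cite[Proposition~2.8]{BN}.

\begin{lemma}\label{L:plane}
Let $J$ be a $j$-plane and let $\alpha\in B$ lie in none of the four Steiner primes through $J$. Then $\Gamma_\alpha\cap J$ is finite of length $6$. If $\alpha\in B^\circ$, then moreover:
\begin{enumerate}
\item $\Gamma_\alpha\cap J$ is reduced, and consists of smooth points of $B$ that lie on no other $j$-plane;
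\item no line through $\alpha$ is contained in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $J=J_1$. Put $a=(\alpha_2,\alpha_3,\alpha_4)$ and $h=\alpha_0\Phi+3\alpha_1\Psi$. The cubic $E\colon h=0$ is smooth, and $h(a)=-\alpha_0(\alpha_0^3+\alpha_1^3)\neq0$. For $b=(0,0,x)$ we have
\begin{equation}\label{E:restrict}
f(b+t\alpha)=t\bigl(h(x+ta)-t^3h(a)\bigr).
\end{equation}
Thus $\Gamma_\alpha\cap J$ is the ramification scheme of the degree $3$ projection of $E$ from $a$. It has length $6$.

Now let $\alpha\in B^\circ$. We claim that $a$ lies on no flex tangent of $E$. The monomial symmetries of $f$ that fix $y_0,y_1$ are transitive on the flexes, so it is enough to consider the flex $(1:-1:0)$. Its tangent passes through $a$ precisely if $\alpha_0s=\alpha_1\alpha_4$, where $s=\alpha_2+\alpha_3$. We have
\[f(\alpha)=\alpha_0(\alpha_0^3+\alpha_1^3+\alpha_4^3+s^3)-3\alpha_2\alpha_3(\alpha_0s-\alpha_1\alpha_4),\]
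so this would give
\[0=\alpha_0^2f(\alpha)=(\alpha_0^3+\alpha_1^3)(\alpha_0^3+\alpha_4^3).\]
Then $\alpha$ would lie in a Steiner prime, and hence on a $j$-plane. This proves the claim.

So all ramification is simple, and no ramification point is a flex. Since $E$ meets the triangles \eqref{E:triangles} only in its flexes, we obtain (1).

A line in $B$ through $\alpha$ meets the Steiner prime $y_0=0$, so it meets a $j$-plane. We may take that plane to be $J_1$. By \eqref{E:restrict} the point $a$ then lies on a flex tangent, which is impossible. This proves (2).
\end{proof}

\begin{lemma}\label{L:smooth}
For every $\alpha\in B$, the equations \eqref{E:Gamma} have independent differentials at each point $b\in\Gamma_\alpha^\circ$.
\end{lemma}
\begin{proof}
Up to units, the differentials are $F(b,b,b,\cdot)$, $F(b,b,\alpha,\cdot)$ and $F(b,\alpha,\alpha,\cdot)$. The first two are independent, because $b\neq\alpha$ and the Hessian form $F(b,b,\cdot,\cdot)$ is non-degenerate. Both vanish at $\alpha$. The third does not, since otherwise the line $b\alpha$ would lie in $B$, contrary to Lemma~\ref{L:plane}(2) applied to $b$.
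\end{proof}

\subsection{Asymptotic lines and Weierstrass points}
For $b\in B$, and $y$ in a hyperplane not containing $b$, we write
\begin{equation}\label{E:taylor}
f(ub+wy)=w\bigl(f_1(y)u^3+f_2(y)u^2w+f_3(y)uw^2+f_4(y)w^3\bigr),\qquad\deg f_i=i.
\end{equation}
The points $y\in\PP^3$ parametrize the lines through $b$. The asymptotic lines are given by $f_1=f_2=0$, which is a smooth conic precisely when $b\in B^\circ$. The hyperflex lines are cut out on this conic by $f_3=0$. Thus $X\to B^\circ$ is a smooth conic bundle, and $\tau$ is a morphism by Lemma~\ref{L:plane}(2).

We need three results from the literature.
\begin{enumerate}
\item[(A)] Over $\ZZ[1/30]$, the scheme $B^\circ$ is the fine moduli space of smooth genus $2$ curves with level structure $(\ZZ/3)^2\times\mu_3^2$. Changes of level structure act through the linear action of $\PSp_4(\FF_3)$. See \cite{vdG} and \cite[\S7]{BN}.
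\item[(B)] In characteristic $0$, the conic $X_b$ with its divisor $W_b$ is geometrically isomorphic to the hyperelliptic quotient of the curve parametrized by $b$, with its six branch points. See \cite{Coble} and \cite[\S7.3]{BN}.
\item[(C)] For every $\Sigma$, the cover of $B_\Sigma^\circ$ that marks a Weierstrass point is $k$-rational. See \cite[\S10.2]{BCGP}. The reason is that the untwisted cover is equivariantly birational to the projective space of a linear representation of $\Sp_4(\FF_3)$, so that Hilbert's Theorem~90 applies to its twists.
\end{enumerate}

\begin{lemma}\label{L:etale}
The map $W\to B^\circ$ is finite \'etale of degree $6$ over $\ZZ[1/30]$. Over $\CC$ its monodromy group is $S_6$, and it is ramified along every $j$-plane.
\end{lemma}
\begin{proof}
If $f_3$ vanished on a whole conic $X_b$, then a zero of $f_4$ on that conic would give a line in $B$ through $b$. Hence the map is finite and flat of degree $6$. It is \'etale in characteristic $0$ by (B). The fibers of $B^\circ$ over $\ZZ[1/30]$ are irreducible, so the discriminant divisor is a union of fibers. It therefore suffices to find, in each characteristic, one point of $B^\circ$ with six distinct hyperflex lines.

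Take $b=(\beta,1,1,1,1)$ with $\beta^2-2\beta+3=0$. Then $b\in B$ and $\beta\neq0,-1,1/2$. For $y=(0,y_1,\ldots,y_4)$ put $p_j=\sum_iy_i^j$. We find $f_1=3(\beta+1)p_1$ and
\[f_2\equiv\tfrac32(2\beta-1)p_2,\qquad f_3\equiv(\beta+1)p_3\pmod{p_1}.\]
The conic $p_1=p_2=0$ is smooth. The equations $p_1=p_2=p_3=0$ have six distinct solutions, given by the orderings of the fourth roots of unity. This proves the first statement.

The genus $2$ mapping class group surjects onto $\Sp_4(\ZZ/6)\simeq\Sp_4(\FF_3)\times S_6$, so the monodromy group is $S_6$. Suppose the cover were unramified along one $j$-plane. By symmetry it would be unramified along all of them, and so would extend to a connected \'etale cover of the smooth locus of $B$. By Bertini's theorem, its restriction to a general hyperplane section would be connected. That section is a smooth quartic surface, hence simply connected, which is a contradiction.
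\end{proof}

By (A), the twist $B_\Sigma$ is defined by a cocycle of matrices over $\ZZ[1/3,\zeta]$ that preserve $f$. At a good place the cocycle can be taken unramified. Galois descent then gives a model in $\PP^4_{\sO_v}$ that becomes linearly isomorphic to $B$ over an unramified extension. This is the model used in Section~\ref{S:results}. The constructions of $X$, $W$, $\tau$ and $\Gamma_\alpha$ are independent of coordinates, so they apply to $B_\Sigma$ and to these models.

\begin{lemma}\label{L:rational}
The cover $W_\Sigma\to B_\Sigma^\circ$ is the one that marks a Weierstrass point. In particular $W_\Sigma$ is $k$-rational. The generic fiber of $X_\Sigma\to B_\Sigma^\circ$ is isomorphic to $\PP^1$.
\end{lemma}
\begin{proof}
The canonical map makes the universal curve over $k(B_\Sigma)$ a double cover of $\PP^1$. A generic set of six points on $\PP^1$ has no non-trivial automorphisms. So at the generic point the isomorphism in (B) is unique, and it descends to $k(B_\Sigma)$. Two finite \'etale covers of $B_\Sigma^\circ$ with isomorphic generic fibers are isomorphic. Now apply (C).
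\end{proof}

\section{A smooth family of curves of genus $40$}\label{S:genus40}

Let $\alpha\in B^\circ$, and use the expansion \eqref{E:taylor} at the point $\alpha$. By Lemma~\ref{L:plane}(2), the binary cubic in \eqref{E:taylor} is non-zero for every $y\in\PP^3$. It is a multiple of a cube precisely on the scheme
\[\sD_\alpha\colon\quad\operatorname{rank}\begin{pmatrix}3f_1&f_2&f_3\\ f_2&f_3&3f_4\end{pmatrix}\leq1.\]
Sending a line to the point given by the triple root defines a morphism $\pi\colon\sD_\alpha\to B$. It restricts to an isomorphism $\sD_\alpha\setminus\pi^{-1}(\alpha)\to\Gamma_\alpha$, with inverse $b\mapsto b\alpha$.

\begin{proof}[Proof of Proposition~\ref{P:curve}(1)]
We first show that $\sD_\alpha$ is a smooth curve. There are three kinds of points.

On $\Gamma_\alpha^\circ$, smoothness is Lemma~\ref{L:smooth}.

Next let $b\in\Gamma_\alpha$ lie on a $j$-plane $J$. By Lemma~\ref{L:plane}(1), the threefold $B$ is smooth at $b$. The same lemma shows that the two equations of $\Gamma_\alpha$ in $B$, together with a local equation of $J$, generate the maximal ideal at $b$. So $\Gamma_\alpha$ is a smooth curve at $b$, transversal to $J$. There are $40\cdot6=240$ such points.

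The remaining points are those of $\pi^{-1}(\alpha)$, where $f_1=f_2=f_3=0$ and $f_4\neq0$. By Lemma~\ref{L:etale} there are six of them, and $f_1,f_2,f_3$ give local coordinates on $\PP^3$ at each. Locally $\sD_\alpha$ is defined by
\[3f_4f_2=f_3^2,\qquad9f_4f_1=f_2f_3,\]
so it is smooth there as well.

Since $\sD_\alpha$ has codimension $2$, its ideal sheaf has the Hilbert--Burch resolution
\[0\to\sO(-7)\oplus\sO(-8)\to\sO(-4)\oplus\sO(-5)\oplus\sO(-6)\to\sI\to0.\]
Hence $H^1(\sI)=0$, so $\sD_\alpha$ is connected. Its genus is $h^2(\sI)=(20+35)-(1+4+10)=40$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:curve}(2)]
We let $\alpha$ vary over the connected regular scheme $B^\circ$ over $\ZZ[1/30,\zeta]$. The curves $\sD_\alpha$ form a closed subscheme $\sD$ of a $\PP^3$-bundle. It is locally defined by two equations and its fibers are smooth curves, so $\sD\to B^\circ$ is smooth and proper. By Lemma~\ref{L:plane}(1), the inverse image $R\subset\sD$ of the $j$-planes under $\pi$ is a relative divisor, finite \'etale of degree $240$ over $B^\circ$.

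Pulling back $W$ along $\pi$ gives an \'etale cover of $\sD\setminus R$ of degree $6$. It is tamely ramified along $R$, because $6!$ is invertible. Let $\sY$ be the normalization of $\sD$ in this cover. By the relative form of Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the map $\sY\to\sD$ is \'etale locally a disjoint union of covers that extract a root of an equation of $R$. Hence $\sY\to B^\circ$ is smooth and proper. In its Stein factorization $\sY\to V\to B^\circ$, the second map is therefore finite \'etale. Its degree $d$ is the number of components of \emph{every} geometric fiber. We may compute $d$ over $\CC$.

The map $(b,\ell)\mapsto(\tau(b,\ell),\ell)$ identifies the open part $\tau^{-1}(B^\circ)$ of $X$ with $\sD\setminus R$. Under this identification $\pi$ is the conic bundle map, whose generic fiber is geometrically irreducible. So $\sY\to\sD$ has the same monodromy group $S_6$ as $W\to B^\circ$, and has no proper intermediate covers. But $\sD\times_{B^\circ}V$ is an intermediate cover of degree $d$. Thus $d=1$ or $d=6$.

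If $d=6$, then $\sY\to\sD$ is \'etale. This is impossible, since $W$ is ramified along the $j$-planes, and $\Gamma_\alpha$ crosses each of them transversally at points that lie on no other. Hence $d=1$.

Finally, $\sY_\alpha\to\sD_\alpha$ is tame of degree $6$ with at most $240$ branch points. The Riemann--Hurwitz formula gives $2g-2\leq6\cdot78+5\cdot240$, so $g\leq835$. At most $6\cdot246=1476$ points lie over the complement of $\Gamma_\alpha^\circ$.
\end{proof}

\section{Degeneration along the $j$-planes}\label{S:boundary}

When $\alpha$ lies on a $j$-plane, the scheme $\Gamma_\alpha$ is reducible. We single out a component by a property that does not depend on coordinates, so that it is Galois stable on every twist.

\subsection{Points on one plane}

\begin{lemma}\label{L:one}
Suppose that $\alpha$ lies on exactly one $j$-plane $J$. Then exactly one irreducible component of $\Gamma_\alpha\setminus J$ dominates the pencil of hyperplanes through $J$. It is a curve of degree at most $24$, and it meets $B^\circ$.
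\end{lemma}
\begin{proof}
Take $J=J_1$ and $\alpha=(0,0,a)$, where $a$ lies on none of the triangles \eqref{E:triangles}. Write $\kappa$ for the algebraically closed base field, and put $h_\mu=\Phi+3\mu\Psi$. A point of the generic hyperplane outside $J$ has the form $b=(1,\mu,x)$, and
\[f(b+t\alpha)=1+\mu^3+h_\mu(x+ta).\]
So the generic fiber of $\Gamma_\alpha\setminus J$ over the pencil is given by
\begin{equation}\label{E:one}
\partial_ah_\mu(x)=\partial_a^2h_\mu(x)=0,\qquad h_\mu(x)=-(1+\mu^3),
\end{equation}
where $\partial_a$ denotes the derivative in the direction $a$. We show that it is the spectrum of a field of degree $6$ over $\kappa(\mu)$.

The first two equations are homogeneous. They describe the intersection of the conic $q_\mu=\frac13\partial_ah_\mu$ with the polar line of $a$. Up to squares in $\kappa(\mu)$, the discriminant of this pair of points is the product of
\[q_\mu(a)=\Phi(a)+3\mu\Psi(a)\quad\text{and}\quad\det q_\mu=\tfrac14\bigl((4+\mu^3)\Psi(a)-\mu^2\Phi(a)\bigr).\]
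The first factor has a simple zero $\mu_0$, and $\mu_0^3\neq-1$. At $\mu_0$ the second factor equals $(1+\mu_0^3)\Psi(a)\neq0$. So the pair of points defines a quadratic field extension $L/\kappa(\mu)$.

Let $x_0\in L^3$ represent one of the two points. The last equation in \eqref{E:one} adjoins a cube root of $-(1+\mu^3)/h_\mu(x_0)$. Neither of the two factors above vanishes at $\mu=-1$, so $L$ is unramified there. Choose a place of $L$ above $\mu=-1$, and scale $x_0$ to be integral at it with non-zero reduction. In suitable coordinates we have $a=(1,1,1)$, and $h_{-1}$ is a multiple of $z_1z_2z_3$. The reduction of $x_0$ then satisfies
\[z_1+z_2+z_3=z_1z_2+z_1z_3+z_2z_3=0,\]
which forces $z_1z_2z_3\neq0$. Hence $(1+\mu^3)/h_\mu(x_0)$ has valuation $1$, and is not a cube in $L$.

Thus there is a unique dominating component, and it is a curve. Its degree is at most $4\cdot3\cdot2$ by \eqref{E:Gamma} and B\'ezout's inequality. It remains to show that it lies in no $j$-plane $J'\neq J$. If $J'$ shares a Steiner prime with $J$, then $J'$ lies in a single member of the pencil. Otherwise $\alpha$ lies in no Steiner prime through $J'$, and $\Gamma_\alpha\cap J'$ is finite by Lemma~\ref{L:plane}.
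\end{proof}

\subsection{Points on two planes}
Near a point on two $j$-planes we will rescale the coordinates. The quartic then degenerates to
\[B_0\colon Y_0(y_3^3+y_4^3)+3Y_1Y_2y_3y_4=0.\]
Its singular locus consists of the plane $\Pi\colon y_3=y_4=0$ and three isolated points. The function $s=y_3/y_4$ is a coordinate on the pencil of hyperplanes through $\Pi$.

\begin{lemma}\label{L:two}
Let $\alpha=(*:1:1:r:1)\in B_0$, with $r(1+r^3)\neq0$. Let $U$ be the scheme of pairs $(b,m)$, where $b\in B_0\setminus\{\alpha\}$, the line $b\alpha$ is asymptotic at $b$, and $m$ is a hyperflex line at $b$ disjoint from $\Pi$. Over the complement of at most $14$ points of $\PP^1$, the map $(b,m)\mapsto s(b)$ makes $U$ a connected finite \'etale cover of degree $4$. This cover has genus at most $5$.
\end{lemma}
\begin{proof}
A line disjoint from $\Pi$ has a unique parametrization $(Y_0(z):Y_1(z):Y_2(z):z:1)$ with $\deg Y_i\leq1$. On it the quartic restricts to
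\[g(z)=Y_0(z)(z^3+1)+3zY_1(z)Y_2(z).\]
Suppose the line passes through $\alpha$, so that $Y_1(r)=Y_2(r)=1$. It is asymptotic at the point with $z=s\neq r$ precisely if $g=c(z-s)^3(z-r)$ for some $c$. Modulo $z^3+1$ we have $(z-s)^3(z-r)\equiv-zQ_{s,r}(z)$, where
\[Q_{s,r}(z)=(3s+r+rs^3)z^2-3s(s+r)z+(1+s^3+3rs^2).\]
We note that
\[Q_{s,r}(r)=(1+r^3)(1+s^3),\qquad Q_{s,r}(s)=(1+s^3)(1+rs^2).\]
Assume $1+s^3\neq0$. Reducing $g$ modulo $z^3+1$ and evaluating the resulting identity at $r$, we get
\begin{equation}\label{E:factor}
Y_1Y_2=Q_{s,r}/Q_{s,r}(r).
\end{equation}
Conversely, a factorization \eqref{E:factor} with $Y_1(r)=Y_2(r)=1$ determines $c$ and $Y_0$, and the resulting line passes through $\alpha$. This computation is valid for points with values in any algebra over the base field. So the points $b$ form the double cover of the $s$-line that orders the roots of $Q_{s,r}$. The discriminant of $Q_{s,r}$ is
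\[\Delta_r(s)=-(4rs^6+12r^2s^5+3s^4+26rs^3+3r^2s^2+12s+4r).\]

If also $1+rs^2\neq0$, then $Y_1Y_2$ does not vanish at $b$. The same computation, with $b$ in place of $\alpha$ and $s$ in place of $r$, shows that the lines $m$ correspond to the orderings of the roots of $Q_{s,s}$. Its discriminant is
\[\Delta_s(s)=-16s(1+s^3)^2.\]
We remove from $\PP^1$ the points $r$ and $\infty$ and the zeros of $s(1+s^3)(1+rs^2)\Delta_r(s)$. These are at most $14$ points. Over their complement, $U$ is obtained by adjoining $\sqrt{\Delta_r(s)}$ and $\sqrt{s}$.

Since $\Delta_r(0)\neq0$, neither $s$ nor $s\Delta_r(s)$ is a square. Suppose that
\[-\Delta_r(s)/(4r)=(s^3+c_2s^2+c_1s+\epsilon)^2.\]
The coefficients of $1,s,s^5$ give $\epsilon=\pm1$, $c_1=3\epsilon/(2r)$ and $c_2=3r/2$. The coefficients of $s^4$ and $s^2$ then give
\[3r^3=1-4\epsilon,\qquad(1-4\epsilon)r^3=3.\]
Hence $(1-4\epsilon)^2=9$, so $\epsilon=1$ and $r^3=-1$, which is excluded. Thus the cover is connected. It is biquadratic with at most $8$ branch points, so its genus is at most $5$.
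\end{proof}

\section{Approximation over number fields}\label{S:approx}

\subsection{Local points}

We use Hensel's lemma in the following form. Suppose a subscheme of a smooth $\sO_v$-scheme is defined, near an $\FF_v$-point, by equations whose differentials on the special fiber are independent. Then it is smooth over $\sO_v$ at that point, and the point lifts to an $\sO_v$-point.

\begin{proof}[Proof of Proposition~\ref{P:local}]
If $m$ is a hyperflex line at $b$, then $\tau(b,m)=b$. So a chain that starts at a point lifting to $W_\Sigma(k_v)$ can always be lengthened, and it is enough to reach $\alpha$ in \emph{at most} two steps. If $v$ is not good, then $\alpha$ itself lifts, by Lemma~\ref{L:rational}.

Let $v$ be good, put $q=\#\FF_v$, and let $\bar\alpha$ be the reduction of $\alpha$. We work on the model of $B_\Sigma$ over $\sO_v$.

\smallskip
\emph{Case 1: $\bar\alpha$ lies on no $j$-plane.} By Proposition~\ref{P:curve}(2) and the Weil bound, the number of $\FF_v$-points on $\Gamma_{\bar\alpha}^\circ\times_{B_\Sigma^\circ}W_\Sigma$ is at least
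\[q+1-1670\sqrt q-1476.\]
This is positive for $q\geq3\cdot10^6$. By Lemmas~\ref{L:smooth} and~\ref{L:etale}, such a point lifts to an $\sO_v$-point $(b,m)$ of $\Gamma_\alpha^\circ\times_{B_\Sigma^\circ}W_\Sigma$. Then $b$ lifts to $W_\Sigma(k_v)$ and $\tau(b,b\alpha)=\alpha$. So one step suffices.

\smallskip
\emph{Case 2: $\bar\alpha$ lies on exactly one $j$-plane.} That plane is defined over $\FF_v$, and hence so is the component of $\Gamma_{\bar\alpha}$ described in Lemma~\ref{L:one}. Its closure is a geometrically integral curve of degree at most $24$, so of arithmetic genus at most $\binom{23}{2}=253$. By the Weil bound for singular curves \cite{AP}, it has at least $q+1-506\sqrt q$ rational points. At most $240$ of them lie on the Hessian, which has degree $10$. So $\Gamma_{\bar\alpha}^\circ$ has an $\FF_v$-point.

By Lemma~\ref{L:smooth} it lifts to a point $b\in B_\Sigma^\circ(\sO_v)$ with $\tau(b,b\alpha)=\alpha$. Case 1 applies to $b$, so two steps suffice.

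\smallskip
\emph{Case 3: $\bar\alpha$ lies on exactly two $j$-planes.} Over a finite unramified extension $L/k_v$ we can choose integral coordinates in which the model is $f=0$ and the two planes are $J_1,J_2$. Represent $\alpha$ by a primitive vector. Then $\alpha_0,\alpha_1,\alpha_2$ lie in the maximal ideal, while $\alpha_3\alpha_4(\alpha_3^3+\alpha_4^3)$ is a unit. We have $\alpha_0\neq0$ because $\alpha\in B_\Sigma^\circ$. The equation $f(\alpha)=0$ shows that $\alpha_0$ is a unit multiple of $\alpha_1\alpha_2$.

Put $y_0=\alpha_1\alpha_2Y_0$, $y_1=\alpha_1Y_1$ and $y_2=\alpha_2Y_2$. In the coordinates $Y_0,Y_1,Y_2,y_3,y_4$, the form $f/(\alpha_1\alpha_2)$ is integral and reduces to the equation of $B_0$. The point $\alpha$ reduces to a point as in Lemma~\ref{L:two}, if we normalize $\alpha_4=1$.

We check that this new model descends to $\sO_v$. Let $M$ be the $\sO_L$-lattice spanned by $y_0,\ldots,y_4$, and let $M_i\subset M$ consist of the forms that vanish on $J_i$. The values of $M_i$ at $\alpha$ form the ideal $(\alpha_i)$, for $i=1,2$. The new coordinates are a basis of
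\[M+\alpha_1^{-1}M_1+\alpha_2^{-1}M_2+(\alpha_1\alpha_2)^{-1}(M_1\cap M_2).\]
The group $\Gal(L/k_v)$ preserves $M$, the point $\alpha$ and the pair $\{J_1,J_2\}$. So it preserves this lattice, which therefore descends.

The special fiber of the descended model is an $\FF_v$-form of $B_0$. Its singular plane $\Pi$ is defined over $\FF_v$. Hence so are the scheme $U$ of Lemma~\ref{L:two} and the unique component of $U$ that dominates the pencil through $\Pi$. The smooth projective model of this component has at least $q+1-10\sqrt q>4\cdot14$ rational points. So $U$ has an $\FF_v$-point at which it is \'etale over the pencil.

The conditions on $(b,m)$ are six equations on the flag scheme of points and lines, which has relative dimension $7$. So this point lifts to infinitely many $\sO_v$-points $(b,m)$, with pairwise distinct $b\in\Gamma_\alpha(k_v)$. By Lemma~\ref{L:plane}, only finitely many points of $\Gamma_\alpha$ lie outside $B_\Sigma^\circ$. We may therefore take $b\in B_\Sigma^\circ(k_v)$. Then $(b,m)\in W_\Sigma(k_v)$ and $\tau(b,b\alpha)=\alpha$, so one step suffices.
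\end{proof}

\subsection{Global points}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $Z$ be the $k$-variety of tuples $(b_1,m,\ell_1,b_2,\ell_2)$ with
\[(b_1,m)\in W_\Sigma,\qquad(b_i,\ell_i)\in X_\Sigma,\qquad\tau(b_1,\ell_1)=b_2,\qquad\tau(b_2,\ell_2)\in B_\Sigma^\circ.\]
Let $\phi\colon Z\to B_\Sigma^\circ$ send a tuple to $\tau(b_2,\ell_2)$.

The map $\tau$ is dominant by Proposition~\ref{P:curve}(1). So $Z$ is obtained from $W_\Sigma$ by twice pulling back the smooth conic bundle $X_\Sigma$ along a dominant map and passing to a dense open part. By Lemma~\ref{L:rational}, it is smooth and birational over $k$ to $W_\Sigma\times\PP^1\times\PP^1$, hence to $\PP^5$. Therefore $Z$ satisfies weak approximation.

Let $S$ be a finite set of places, and for each $v\in S$ let $N_v\subset\Omega_v$ be open and non-empty. Since $N_v$ consists of smooth points, it contains a point $\alpha_v\in B_\Sigma^\circ(k_v)$. By Proposition~\ref{P:local} we have $\alpha_v=\phi(z_v)$ for some $z_v\in Z(k_v)$. If $z\in Z(k)$ is close enough to each $z_v$, then $\phi(z)\in B_\Sigma^\circ(k)$ lies in every $N_v$.
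\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:lift}]
By (A), each $C_v$ with its level structure gives an $\FF_v$-point on the smooth $\sO_v$-scheme $B_\Sigma^\circ$. Its residue disc is a non-empty open subset of $\Omega_v$. By Theorem~\ref{T:main} there is a $k$-point in all these discs. We take for $C$ the fiber of the universal curve at that point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:measure}]
The local Tamagawa measures $\omega_v$ are given by the residue form of the quartic. They are finite, because nodes are canonical singularities. Up to a positive constant, the Tamagawa measure is the product of the probability measures $\omega_v/\omega_v(B_\Sigma(k_v))$. Every $\Omega_v$ has positive measure. So it suffices to show that, for $v$ good, the complement of $\Omega_v$ has relative measure $O(q^{-2})$, where $q=\#\FF_v$.

The disc of a smooth point has measure $q^{-3}$. Hence $\omega_v(\Omega_v)=1+O(q^{-1/2})$ by the Lang--Weil estimate. At a rational node, choose affine coordinates centered at the corresponding $\sO_v$-section of nodes. Consider the points at distance exactly $q^{-n}$ from it. After rescaling, they reduce to smooth points of an affine quadric cone, of which there are at most $2q^3$. The rescaling multiplies the measure by $q^{-4n}q^{2n}$, so these points contribute at most $2q^{-2n}$. Summing over $n\geq1$, the disc of a node has measure at most $3q^{-2}$. There are at most $205$ excluded discs, so the bound follows.
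\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:five}]
The $j$-planes correspond, compatibly with the Galois action, to the subgroups of order $3$ of $\Sigma$; see \cite[\S7.5]{BN}. For $v\in T$, some power of Frobenius acts on $\Sigma$ with order $5$. It acts irreducibly, so all its orbits on the $j$-planes have length $5$. An exceptional point lies on three or eight $j$-planes, so it cannot be fixed. Hence $\Omega_v=B_\Sigma(k_v)$, and Theorem~\ref{T:main} applies.
\end{proof}

\begin{remark}\label{R:nodes}
Let $n$ be an $\FF_v$-rational node, and suppose that all orbits of Frobenius on the eight $j$-planes through $n$ have length at least $3$. Every line on $B$ lies in one or two $j$-planes, so no $\FF_v$-rational line of the special fiber passes through $n$. A $k_v$-rational line that meets the residue disc of $n$ therefore has at least two of its four intersection points with $B_\Sigma$ in that disc, counted with multiplicity. Consequently, taking the fourth point on a line through three known points can never lead into this disc from outside it.
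\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} Y.~Aubry and M.~Perret, \emph{A Weil theorem for singular curves}, Arithmetic, geometry and coding theory (Luminy, 1993), de Gruyter, 1996, 1--7.

\bibitem{BCGP} G.~Boxer, F.~Calegari, T.~Gee and V.~Pilloni, \emph{Abelian surfaces over totally real fields are potentially modular}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{134} (2021), 153--501.

\bibitem{BCGP2} G.~Boxer, F.~Calegari, T.~Gee and V.~Pilloni, \emph{Modularity theorems for abelian surfaces}, arXiv:2502.20645.

\bibitem{BF} N.~Bruin and E.~Filatov, \emph{Twists of the Burkhardt quartic threefold}, arXiv:2207.04393.

\bibitem{BN} N.~Bruin and B.~Nasserden, \emph{Arithmetic aspects of the Burkhardt quartic threefold}, J. Lond. Math. Soc. (2) \textbf{98} (2018); arXiv:1705.09006.

\bibitem{CC} F.~Calegari and S.~Chidambaram, \emph{Rationality of twists of the Siegel modular variety of genus $2$ and level $3$}, Proc. Amer. Math. Soc. \textbf{150} (2022), 1975--1984.

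\bibitem{CCR} F.~Calegari, S.~Chidambaram and D.~P. Roberts, \emph{Abelian surfaces with fixed $3$-torsion}, ANTS XIV, Open Book Ser. \textbf{4} (2020), 91--108.

\bibitem{Coble} A.~B. Coble, \emph{Point sets and allied Cremona groups. III}, Trans. Amer. Math. Soc. \textbf{18} (1917), 331--372.

\bibitem{DSW} J.~L. Demeio, S.~Streeter and R.~Winter, \emph{Weak weak approximation and the Hilbert property for degree-two del Pezzo surfaces}, arXiv:2303.09299.

\bibitem{vdG} G.~van der Geer, \emph{Note on abelian schemes of level three}, Math. Ann. \textbf{278} (1987), 401--408.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{Hunt} B.~Hunt, \emph{The geometry of some special arithmetic quotients}, Lecture Notes in Math. \textbf{1637}, Springer, 1996.

\bibitem{MB} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem. II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 181--194.

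\bibitem{Segre} B.~Segre, \emph{Variazione continua ed omotopia in geometria algebrica}, Ann. Mat. Pura Appl. (4) \textbf{50} (1960), 1--186.

\bibitem{Serre} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{SD} P.~Swinnerton-Dyer, \emph{Weak approximation and $R$-equivalence on cubic surfaces}, Rational points on algebraic varieties, Progr. Math. \textbf{199}, Birkh\"auser, 2001, 357--404.

\end{thebibliography}
\end{document}
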